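# All Lax-Integrable Boundary Conditions for the $O(N)$ Nonlinear Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the boundary conditions of the classical $O(N)$ nonlinear $\sigma$ model, $N\ge3$, that admit a local reflection matrix, allowing any boundary submanifold, gauge field and potential. Besides spheres and the known $U(N/2)$-invariant condition there is exactly one further class, which is new and has a nonlinear gauge field. It contains a one-parameter family with the symmetry of Moriconi's nondiagonal quantum reflection matrix, whose classical limit it reproduces. The linear couplings $M_{ij}n_i\dot n_j$ on the full sphere have no reflection matrix unless $M^2\propto1$. We give all the reflection matrices, prove that the transfer matrices Poisson commute, and compute one-loop flows.

## 1 Introduction

An integrable field theory usually loses its integrability when it is restricted to a half-line, and one would like to know all the exceptions. For the $O(N)$ nonlinear $\sigma$ (nl$\sigma$) model, the first examples were Neumann and Dirichlet conditions and their mixtures [1, 2, 3].

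Moriconi [4] added the boundary Lagrangian $\frac12M_{ij}n_i\dot n_j$, with $M$ antisymmetric. He also found one-parameter solutions of the boundary Yang-Baxter equation (bYBe), with symmetries $SO(2)\times O(N-2)$ and $U(N/2)$. For $N=4$ there is a two-parameter solution as well [5]. The conservation law examined in [4] places no restriction on $M$, and the mismatch with the bYBe was left open.

A sharper test is the existence of a classical reflection matrix $K$ for the Lax connection [6]. Constant matrices give great spheres [7, 8, 9]. Gombor [10] found a field-dependent $K$ for $M^2\propto1$, and listed rank-two $M$ and general $M$ as open cases. Circles in $S^2$ were treated in [2]. Field-dependent matrices are also known for a great $S^2\subset S^5$ with monopole flux and for umbilic hypersurfaces of anti-de Sitter space [11, 12], and for two-spheres with flux in $S^3$ [13, 14]. These works construct $K$ for particular boundaries, and do not determine which boundaries admit one.

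In this paper we solve that problem with no ansatz for $K$ and no assumption of symmetry. In particular, the rank-two linear coupling fails the test, while its nonlinear completion

$$
\mathcal L_b=\frac{n_1\dot n_2-n_2\dot n_1}{\gamma+\sqrt{\gamma^2+n_1^2+n_2^2}} \tag{1.1}
$$

passes it for every $N\ge3$ and $\gamma>0$.

Section 2 turns the condition on $K$ into a geometric problem, and section 3 solves it for a flux on $S^2$. Section 4 states the classification and proves that nothing else is integrable. Section 5 constructs the reflection matrices, proves involution and compares with the quantum theory. Section 6 contains our conclusions.

## 2 Integrable Boundaries

### 2.1 The $O(N)$ Model on the Half-Line

Let $n(t,x)\in S^{N-1}$, with $x\le0$ and $N\ge3$. We confine $n(t,0)$ to a connected submanifold $\Sigma$ and take

$$
S=\frac{r^2}{2}\int dt\,dx\,(\dot n^2-n'^2)+r^2\int dt\,\big(A(\dot n)-V(n)\big)\Big|_{x=0}. \tag{2.1}
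$$

All data are real and smooth, and the one-form $A$ need only exist locally. We regard $F=dA$ as an antisymmetric operator on $T\Sigma$, with $F(X,Z)=X\cdot FZ$, extended by zero on normal vectors. The boundary condition is

$$
n'=F\dot n-\nabla V+\nu , \tag{2.2}
$$

where $\nu$ is normal to $\Sigma$ in the sphere and otherwise free. The coupling of [4] on the full sphere gives $F=PMP$, with $P=1-nn^T$ [9].

We write $u\wedge v=uv^T-vu^T$. For antisymmetric matrices we set $\langle W,W'\rangle=-\frac12{\rm tr}\,WW'$ and $|W|^2=\langle W,W\rangle$. Then

$$
\langle W,u\wedge v\rangle=u\cdot Wv,\qquad [W,u\wedge v]=Wu\wedge v+u\wedge Wv,
$$

and $[u\wedge n,v\wedge n]=-u\wedge v$ for $u,v\perp n$.

Let $\nabla$ be the Levi-Civita connection of the sphere, extended to $\mathbb R^N$ by $\nabla n=0$. Its curvature is $X\wedge Z$, and the ordinary derivative is $\partial_X=\nabla_X+X\wedge n$.

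### 2.2 The Lax Connection

With $\partial_\pm=\partial_t\pm\partial_x$, the field equation is the flatness of $D^z_\pm=\nabla_\pm+z^{\pm1}\partial_\pm n\wedge n$ [15]. Put

$$
a=\tfrac12(z+z^{-1}),\qquad b=\tfrac12(z-z^{-1}),\qquad a^2-b^2=1 .
$$

The components of the connection are

$$
D^z_t=\nabla_t+(a\dot n+bn')\wedge n,\qquad D^z_x=\nabla_x+(an'+b\dot n)\wedge n . \tag{2.3}
$$

A reflection matrix is an invertible $N\times N$ matrix $K(z)$, depending smoothly on $n$ and finitely many of its derivatives at $x=0$, such that on all solutions

$$
D_t^{1/z}\circ K=K\circ D_t^{z}. \tag{2.4}
$$

This is the boundary flatness condition of [2, 9, 10], with $z=(\lambda+1)/(\lambda-1)$ in the notation of [10]. We call a boundary condition *Lax integrable* if $K$ exists for all $z$ outside a discrete set.

### 2.3 Reduction to a Geometric Problem

Using the field equation and (2.2), we can express $K$ through $n$, $\nu$ and their time derivatives. These can be prescribed freely, since the field equation can be solved locally as an evolution in $x$.

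Suppose $K$ depended on $\partial_t^jn$ with $j\ge1$, or on $\partial_t^j\nu$ with $j\ge0$, and take $j$ maximal. The next derivative would occur in (2.4) only through $\dot K$, and could not cancel. Hence $K$ is a function on $\Sigma$.

For $b\neq0$, equation (2.4) now splits into

$$
\{K,\nu\wedge n\}=0\ \text{ for all normal }\nu,\qquad \{K,\nabla V\wedge n\}=0, \tag{2.5}
$$

and, for all $X$ tangent to $\Sigma$,

$$
D^-_X\circ K=K\circ D^+_X,\qquad D_X^\pm=\nabla_X+E_\pm X\wedge n,\qquad E_\pm=a\pm bF. \tag{2.6}
$$

For real $z$ we may take $K$ real and orthogonal. Indeed, the equations are real and linear, and a generic real combination of ${\rm Re}\,K$ and ${\rm Im}\,K$ is invertible at a given point, hence everywhere by (2.6). For a real solution, $K^TK$ is $D^+$-parallel and commutes with $\nu\wedge n$ and $\nabla V\wedge n$. So $K(K^TK)^{-1/2}$ is an orthogonal solution.

By (2.6), $K$ intertwines the two curvatures:

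$$
K\Omega_+=\Omega_-K,\qquad \Omega_\pm(X,Z)=X\wedge Z-E_\pm X\wedge E_\pm Z\pm b\,T(X,Z)\wedge n . \tag{2.7}
$$

Here $T(X,Z)=\nabla_X(FZ)-\nabla_Z(FX)-F[X,Z]$. Since $dF=0$, vectors tangent to $\Sigma$ satisfy

$$
Z'\cdot T(X,Z)=X\cdot(\nabla_{Z'}F)Z. \tag{2.8}
$$

## 3 A Simple Example

The origin of the square root in (1.1) can be seen on $S^2$. We first put (2.6) in spinor form, for any $N$.

Use the Clifford algebra $uv+vu=2u\cdot v$, and identify $u\wedge v$ with the bivector $\frac12(uv-vu)$. The bivector $\hat W$ of a matrix $W$ then satisfies $[\hat W,v]=2Wv$. Consider

$$
\hat K=\sigma-\hat W,\qquad W=U+y\wedge n,\qquad Un=0,\quad y\perp n,
$$

with $\sigma$ a scalar. The lift of (2.6) is

$$
\nabla_X\hat K=\tfrac a2[\hat K,\widehat{X\wedge n}]+\tfrac b2\{\hat K,\widehat{FX\wedge n}\}.
$$

Its scalar and bivector parts are

$$
\partial_X\sigma=b\,y\cdot FX,\qquad \nabla_XU=a\,X\wedge y,\qquad \nabla_Xy=aUX-b\sigma FX, \tag{3.1}
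$$

and its four-vector part requires the exterior product $U\wedge FX$ to vanish.

Given a solution, the map $v\mapsto(\sigma-\hat W)v(\sigma+\hat W)$ intertwines $D^+$ and $D^-$. If $N\le4$, or if $W$ has rank two, it sends vectors to vectors and equals

$$
K=\sigma^2+|W|^2-2\sigma W+2W^2 . \tag{3.2}
$$

Now let $N=3$, let $\Sigma$ be open in $S^2$, and fix a real $z>1$. Up to sign, $K\in SO(3)$, so it lifts locally to a unit quaternion $\hat K$ obeying (3.1). Write $F=fJ$, $U=uJ$ and $v=Jy$, where $J$ is the rotation of the tangent plane by $\pi/2$. Then

$$
\nabla\sigma=-bfv,\qquad \nabla u=av,\qquad \nabla_Xv=-(au-b\sigma f)X .
$$

The Hessian of $u$ is proportional to the metric. On the sphere this forces $u=u_0+\mathbf u\cdot n$ with constant coefficients, and the last equation becomes

$$
\sigma f=\ell,\qquad \ell\equiv\tfrac ab\,u_0+\tfrac ba\,\mathbf u\cdot n .
$$

Since $\nabla\ell=bv$, the first equation shows that $\sigma^2+\ell^2=\sigma^2(1+f^2)$ is constant. The constant is nonzero, because $\sigma=\ell=0$ would give $\hat K=0$. Therefore

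$$
\frac f{\sqrt{1+f^2}}=q+\mathbf k\cdot n \tag{3.3}
$$

with constant $q$ and $\mathbf k$.

Also, $\sigma$ never vanishes, so $K$ is never a rotation by $\pi$. It therefore anticommutes with no nonzero element of $so(3)$, and (2.5) gives $\nabla V=0$.

## 4 Boundary Conditions for the nl$\sigma$ Model

Our main result is the following.

**Theorem.** *The boundary condition (2.2) is Lax integrable if and only if $V$ is constant and $(\Sigma,F)$ is an open part of one of the following.*

**I.** *A great sphere of any dimension $0,\dots,N-1$, or a hypersphere of any radius (up to rotation, $n_N=h$). The flux vanishes, except that $F=fJ$ with constant $f$ is allowed when $\dim\Sigma=2$.*

**II.** *The full sphere, for even $N$, with $F=fP\mathcal IP$. Here $f$ is constant and $\mathcal I$ is a constant antisymmetric matrix with $\mathcal I^2=-1$.*

**III.** *The region $|Y|<1$ of the sphere, with*

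$$
F=\frac{Y}{\sqrt{1-|Y|^2}} . \tag{4.1}
$$

*For $N\ge5$, $Y=PMP$ with $M$ constant, antisymmetric and of rank two. For $N=4$, $Y=PMP$ with any constant antisymmetric $M$. For $N=3$, $Y=PMP+qJ$ with $q$ constant.*

To recover (1.1), take $Y=PMP$ with $M=k\,e_1\wedge e_2$, and put $n_1+in_2=\rho e^{i\varphi}$. Then $|Y|^2=k^2(1-\rho^2)$. For $0<k<1$ the flux is smooth on the whole sphere, with potential

$$
A=\big(\sqrt{\gamma^2+\rho^2}-\gamma\big)\,d\varphi,\qquad \gamma=\sqrt{1-k^2}/k . \tag{4.2}
$$

For $k>1$, $\Sigma$ is a tube around a great circle, and the flux diverges at its edge. Similar square-root fluxes occur on branes of the $SU(2)/U(1)$ coset [16].

We prove necessity in this section, taking $z>1$ and $K$ real orthogonal. The case of an open $\Sigma\subset S^2$ was settled by (3.3).

### 4.1 Positive Codimension

By (2.5), $K$ preserves the plane spanned by $n$ and any normal $\nu$, and acts on it as a reflection. In codimension at least two, intersecting two such planes gives $Kn=\pm n$.

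Suppose first that $Kn=\pm n$, in any positive codimension. Changing the sign of $K$ if necessary, we have $Kn=n$ and $K\nu=-\nu$. Equation (2.6) gives $K=E_-E_+^{-1}$ on $T\Sigma$, and $\nabla K=0$.

The operator $E_-E_+^{-1}$ has no eigenvalue $-1$, so (2.5) gives $\nabla V=0$. For the same reason the normal bundle is the $-1$ eigenbundle of $K$, and is parallel. Thus $\Sigma$ is totally geodesic, and $F$, being a function of $K$, is parallel. A parallel two-form on a round $S^p$ commutes with $so(p)$, so it vanishes unless $p=2$. We are in class I.

It remains to treat a hypersurface, with unit normal $\nu$, on which

$$
Kn=c\,n+s\,\nu,\qquad K\nu=s\,n-c\,\nu,\qquad c^2+s^2=1,\quad s\ne0 .
$$

Let $R=K|_{T\Sigma}$ and $\nabla_X\nu=-SX$. Since $s\neq0$, (2.5) again gives $\nabla V=0$. The diagonal blocks of (2.6) say that $c,s$ are constant and that $R$ is parallel on $\Sigma$. Applying (2.6) to $n$ and $\nu$ gives

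$$
RE_+=cE_--sS,\qquad RS=-sE_--cS. \tag{4.3}
$$

Eliminating $S$, we find

$$
a(R^2-1)+b(R^2+2cR+1)F=0 .
$$

A left null vector of $R^2+2cR+1$ would also annihilate $R^2-1$. This is impossible, because the two polynomials are coprime. Hence $F$, and then $S$, are functions of $R$. They are parallel and they commute.

On a common eigenvector with $S=\kappa$ and $F=if$, eliminating $R$ from (4.3) gives $s(\kappa^2-a^2-b^2f^2)=2ac\kappa$. Thus $\kappa\ne0$ and

$$
\kappa-\frac1\kappa-b^2\,\frac{1+f^2}{\kappa}=\frac{2ac}{s}. \tag{4.4}
$$

Suppose there were two principal curvatures $\kappa_1\neq\kappa_2$. Their eigenbundles are parallel, so mixed sectional curvatures vanish, and the Gauss equation gives $\kappa_1\kappa_2=-1$. Then $\kappa-1/\kappa$ has the same value for both, while $(1+f^2)/\kappa$ has opposite signs. This contradicts (4.4). So $\Sigma$ is umbilic with parallel flux, and we are again in class I.

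### 4.2 Codimension Zero: the Flux Equation

Let $\Sigma$ be open in the sphere, with $N\ge4$. We claim that there is a vector field $w$ such that

$$
\nabla_XF=GX\wedge w,\qquad G=1-F^2 . \tag{4.5}
$$

Work on a closed ball in $\Sigma$, and let $z\to\infty$ along a real sequence. Since $O(N)$ is compact, $K$ has limit points. Dividing (2.7) by $b^2$ shows that any limit point $K_\infty$ obeys

$$
K_\infty(1+F)X\wedge K_\infty(1+F)Z=(1-F)X\wedge(1-F)Z .
$$

Two injective maps on a space of dimension at least three with the same exterior square agree up to sign. Hence

$$
K_\infty|_{n^\perp}=\epsilon R,\qquad K_\infty n=\epsilon'n,\qquad R=(1-F)(1+F)^{-1},
$$

for some signs $\epsilon,\epsilon'$. By compactness, $K$ approaches this set of four matrices uniformly on the ball. By continuity, the signs do not depend on the point when $z$ is large. Passing to a subsequence and adjusting the sign of $K$, we may fix $\epsilon$ and take $\epsilon'=1$.

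Write $Kn=u+cn$ with $u\perp n$, and let $K_T=PKP$. Applying (2.6) and (2.7) to $n$ and projecting with $P$ gives

$$
\nabla_Xu=K_TE_+X-cE_-X, \tag{4.6}
$$

$$
b\,(K_T+c)\,T(X,Z)=(X\wedge Z-E_-X\wedge E_-Z)\,u . \tag{4.7}
$$

Divide (4.6) by $b$. The left side tends to zero as a distribution, because $|u|\le1$. The right side tends uniformly to $(\epsilon-1)(1-F)X$. So $\epsilon=1$. The limit of (2.5) then reads $R\nabla V=-\nabla V$, which gives $\nabla V=0$.

Next divide (4.7) by $b$. The right side is a linear map of $bu$. As $X,Z$ range over all vectors, this map has an injective limit, so $bu$ converges to some vector $u_1$. Since $R+1=2(1+F)^{-1}$, we obtain

$$
2(1+F)^{-1}T(X,Z)=-\big((1-F)X\wedge(1-F)Z\big)u_1 .
$$

With $w=-\frac12(1+F)u_1$ this reads $T(X,Z)=(w\cdot Z)GX-(w\cdot X)GZ$, and (2.8) turns it into (4.5). The field $w$ is smooth, because in an orthonormal frame

$$
\sum_i(\nabla_{e_i}F)G^{-1}e_i=-(N-2)\,w. \tag{4.8}
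$$

### 4.3 Solving the Flux Equation

For two operators put $(B\odot C)(X,Z)=BX\wedge CZ+CX\wedge BZ$. In dimension at least three, $1\odot C=0$ implies $C=0$.

We need a standard fact about conformal Killing-Yano forms on spheres [17]:

$$
\nabla_XY=X\wedge y\ \text{ for all }X\quad\Longrightarrow\quad M=Y+y\wedge n\ \text{ is constant.} \tag{4.9}
$$

To see this, commute two derivatives of $Y$. The result is $1\odot\nabla y=1\odot Y$, so $\nabla_Xy=YX$. Then $\partial_XM=\nabla_XM+[X\wedge n,M]=0$.

We now commute two derivatives of $F$. From (4.5),

$$
(\nabla_XG)Z=(Fw\cdot Z)\,GX-(w\cdot Z)\,FGX+(GX\cdot FZ)\,w+(GX\cdot Z)\,Fw .
$$

The last two terms drop out when we antisymmetrize in $X,Z$ and wedge with $w$. The curvature term is $[X\wedge Z,F]=-(1\odot F)(X,Z)$. Set $H=G^{-1}$ and replace $X,Z$ by $HX,HZ$. This gives

$$
1\odot C=F\odot Q-FH\odot H, \tag{4.10}
$$

$$
QX=(w\cdot HX)\,w,\qquad CX=(Fw\cdot HX)\,w-\nabla_{HX}w .
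$$

Equation (4.10) determines $\nabla w$ as an analytic function of $F$ and $w$. Together with (4.5) it forms a closed first-order system, so $F$ is real analytic. It is therefore enough to identify $F$ on one open set. We may assume that $F\ne0$ there. We may also assume that $w\ne0$, since a parallel $F$ vanishes.

**Rank two.** Suppose $F$ has rank two on this set. Let $\Pi$ project on its image, and put

$$
f=|F|,\qquad s=(1+f^2)^{-1/2},\qquad Y=sF,\qquad w_\perp=(1-\Pi)w .
$$

We have $G=1+f^2\Pi$, and (4.5) gives $\partial_Xs=-s\,X\cdot Fw$. Using $f^2\,\Pi X\wedge\Pi w=(X\cdot Fw)F$, we find

$$
\nabla_XY=s\,(X\wedge w+f^2\,\Pi X\wedge w_\perp). \tag{4.11}
$$

If $N=4$, the kernel of $F$ is a line, so $\Pi X\wedge w_\perp=X\wedge w_\perp$. Then (4.9) gives $Y=PMP$.

If $N\ge5$, differentiate the four-form identity $F\wedge F=0$. This gives $F\wedge X\wedge w_\perp=0$ for all $X$, so $w_\perp=0$. Again (4.9) applies. Moreover $M=Y+sw\wedge n$ is supported on a three-dimensional space, so it has rank two. In both cases we are in class III.

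**Rank at least four.** At a point, choose a unitary eigenbasis $Fe_i=\phi_ie_i$ that is closed under complex conjugation. Put $h_i=(1-\phi_i^2)^{-1}>0$. Evaluate (4.10) on $(e_i,e_j)$, and take the coefficients of $e_k\wedge e_j$ and of $e_i\wedge e_j$. For distinct $i,j,k$,

$$
C_{ki}=\phi_jQ_{ki},\qquad C_{ii}+C_{jj}=\phi_iQ_{jj}+\phi_jQ_{ii}-(\phi_i+\phi_j)h_ih_j . \tag{4.12}
$$

Suppose $Fw\ne0$. Then $w$ has a component $w^k\ne0$ with $\phi_k\ne0$, and $Q_{k\bar k}=h_k(w^k)^2\neq0$. By the first equation, all $\phi_j$ with $j\ne k,\bar k$ are equal. Their sum is zero, so they vanish, contrary to the assumed rank.

Hence $Fw=0$, and we can take $e_0=w/|w|$ as a basis vector. The only nonzero entry of $Q$ is then $Q_{00}=|w|^2$. The second equation, for the pairs $(0,j)$, $(0,\bar j)$ and $(j,\bar j)$ with $\phi_j\neq0$, gives $C_{00}=0$. It follows that $C_{jj}=\phi_j(|w|^2-h_j)$ for every $j\neq0$. Since

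$$
\phi_ih_i+\phi_jh_j=(\phi_i+\phi_j)(1-\phi_i\phi_j)h_ih_j,
$$

the equations for distinct $i,j\ne0$ become

$$
(\phi_i+\phi_j)\big(|w|^2+\phi_i\phi_jh_ih_j\big)=0 .
$$

This excludes a second zero eigenvalue. Now take two eigenvalue pairs $\pm if$ and $\pm if'$, with $f,f'>0$. The choice $(if,-if')$ gives $f=f'$, and the choice $(if,if')$ gives $|w|=f/(1+f^2)$. Therefore $F^2=-f^2(1-e_0e_0^T)$.

Since $Fw=0$, (4.5) shows that $|F|$, and hence $f$, is constant. Equation (4.5) now reads $\nabla_X(F/f)=X\wedge e_0$. By (4.9), $\mathcal I=F/f+e_0\wedge n$ is constant, and it squares to $-1$. This is class II, and necessity is proved.

### 4.4 The Linear Couplings

Take $F=PMP$ on the full sphere. If it belongs to class I or II, then $M^2\propto1$.

If it belongs to class III, then $(1-|Y|^2)(1+|F|^2)=1$. For $N=3$ we have $q=0$ in (3.3), because $f$ is odd in $n$. So for every $N$ the two factors extend to quadratic forms whose product is $(n\cdot n)^2$. Since $n\cdot n$ is irreducible, both are multiples of it. Thus $|F|^2=|M|^2-|Mn|^2$ is constant, and again $M^2\propto1$.

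We conclude that *the coupling $\frac12M_{ij}n_i\dot n_j$ is Lax integrable only if $M^2\propto1$.* The other matrices $M$ fail already in the classical theory.

If instead $n_3,\dots,n_N$ are held fixed, as in [4], then $\Sigma$ is a circle and the coupling drops out of (2.2). This condition is Lax integrable only for a great circle or for $N=3$.

## 5 Reflection Matrices

We now prove sufficiency. Each $K$ below is rational in $z$, and $K^TK$ is a multiple of the identity that is constant on $\Sigma$ and nonzero for generic $z$.

In the first two cases $K$ is block diagonal, with parallel blocks. It is then enough to check one off-diagonal block of (2.6), since the other follows by transposition.

### 5.1 Spheres

Write $\nabla_X\nu=-\kappa X$, where $\kappa=h/\sqrt{1-h^2}$ for a hypersphere and $\kappa=0$ for every constant normal of a great sphere. Let $\Delta=E_+E_-=a^2+b^2f^2$, and define

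$$
K|_{T\Sigma}=E_-^2+\kappa^2,\qquad Kn=(\Delta-\kappa^2)n-2a\kappa\nu,\qquad K\nu=-2a\kappa n-(\Delta-\kappa^2)\nu . \tag{5.1}
$$

Then $K^TK=(\Delta-\kappa^2)^2+4a^2\kappa^2$. Applied to $n$ and $\nu$, equation (2.6) requires

$$
(E_-^2+\kappa^2)E_+=(\Delta-\kappa^2)E_-+2a\kappa^2,\qquad \kappa E_-^2=\kappa(2aE_--\Delta).
$$

Both follow from $E_++E_-=2a$. Formula (5.1) is the spherical counterpart, for all $N$, of the constructions in [11].

### 5.2 The $U(N/2)$ Case

This case is due to Gombor [10], and we verify it in our notation. Let $e=\mathcal In$, and let $\mathcal H$ be the orthogonal complement of $e$ and $n$. Define

$$
K|_{\mathcal H}=b(1-f^2)-2af\,\mathcal I,\qquad K|_{\mathcal H^\perp}=b(1+f^2)-2f\,e\wedge n . \tag{5.2}
$$

Then $K^TK=b^2(1+f^2)^2+4f^2$. The $\mathcal H$-components of $D^\pm_Xn$ and $D_X^\pm e$ are $E_\pm X_{\mathcal H}$ and $\mathcal IX_{\mathcal H}$. So we need, on $\mathcal H$,

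$$
KE_+=b(1+f^2)E_--2f\mathcal I,\qquad K\mathcal I=b(1+f^2)\mathcal I+2fE_- .
$$

These follow from $\mathcal I^2=-1$ and $a^2-b^2=1$.

### 5.3 The Nonlinear Case

Put $Y_0=PMP$, $y=Mn$, $Y=Y_0+qJ$ and $s=\sqrt{1-|Y|^2}$, with $q=0$ unless $N=3$. The constancy of $M$ gives

$$
\nabla_XY=\nabla_XY_0=X\wedge y,\qquad \nabla_Xy=Y_0X,\qquad \partial_Xs=y\cdot FX . \tag{5.3}
$$

In all the cases of class III, $Y$ is closed and has rank at most two, and $\nabla s$ lies in its plane. Hence $F=Y/s$ is closed. Now take

$$
\sigma=bs,\qquad W=U+y\wedge n,\qquad U=aY_0+\frac{b^2}{a}\,qJ . \tag{5.4}
$$

The first two equations of (3.1) follow at once from (5.3). The third holds because

$$
aU-b\sigma F=a^2Y_0+b^2qJ-b^2Y=Y_0 .
$$

Also $U\wedge FX=0$, since $U$ and $FX$ lie in one plane.

For $N\ge5$, $W$ is supported on the span of $n$ and the plane of $M$, so its rank is at most two. Thus (3.2) solves (2.6) in every case.

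The product $K^TK$ equals $(\sigma^2+|W|^2)^2$, minus $4({\rm Pf}\,W)^2$ when $N=4$. It is constant because it is parallel, and it behaves as $b^4$ at large $z$. This completes the proof of the theorem.

For the Lagrangian (1.1), with $k=(1+\gamma^2)^{-1/2}$, the orthogonal reflection matrix is

$$
K=1+\frac{2(W^2-bsW)}{b^2+k^2},\qquad W=M+(a-1)PMP . \tag{5.5}
$$

### 5.4 Involution

Put the model on $0\le x\le L$, with any condition from the theorem at each end, written as in (2.2). Normalize both reflection matrices to be orthogonal. If $\mathcal T(z)$ is the $D^z$-transport from $0$ to $L$, then by (2.4)

$$
\tau(z)={\rm tr}\,\big[K_0(z)^{-1}\mathcal T(1/z)^{-1}K_L(z)\mathcal T(z)\big]
$$

is conserved. We show that $\{\tau(z),\tau(\zeta)\}=0$. For class II this was proved by $r$-matrix methods in [10]. The argument here covers all the classes at once.

A tangent vector to the space of solutions is a solution $\eta$ of the linearized field equation. At each end it must be tangent to $\Sigma$ and satisfy

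$$
Z\cdot\nabla_x\eta+\eta\cdot S_\nu Z=Z\cdot F\nabla_t\eta+Z\cdot(\nabla_\eta F)\dot n \tag{5.6}
$$

for all $Z\in T\Sigma$, where $S_\nu$ is the shape operator. Up to a constant factor, the symplectic form of (2.1) is

$$
\omega(\eta,\chi)=\int_0^L j_t\,dx-\big[\eta\cdot F\chi\big]_0^L,\qquad j_\mu=\eta\cdot\nabla_\mu\chi-\chi\cdot\nabla_\mu\eta .
$$

Since $S_\nu$ is symmetric and $dF=0$, (5.6) implies

$$
j_x=\partial_t(\eta\cdot F\chi)\quad\text{at each end.} \tag{5.7}
$$

**The Hamiltonian vector field.** Let $\Phi$ and $\Phi'$ be the antisymmetric parts of the monodromy based at $x$ on the first and second row. They are parallel for $D^z$ and $D^{1/z}$ respectively, and $\Phi'=K\Phi K^{-1}$ at both ends. In components,

$$
\nabla_\pm(\Phi n)=z^{\pm1}P\Phi\,\partial_\pm n,\qquad \nabla_\pm(P\Phi P)=z^{\pm1}\partial_\pm n\wedge\Phi n . \tag{5.8}
$$

Hence $\eta_z=(\Phi+\Phi')n$ solves the linearized field equation $\nabla_-\nabla_+\eta=(\partial_-n\wedge\eta)\partial_+n$. By (2.5) it is tangent to $\Sigma$ at the ends.

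Using (5.8) and (2.8), the difference of the two sides of (5.6) is

$$
\Big\langle\Phi,\ \Lambda_+-\tfrac1b\Omega_+(Z,\dot n)\Big\rangle+\Big\langle\Phi',\ \Lambda_-+\tfrac1b\Omega_-(Z,\dot n)\Big\rangle ,
$$

where $\Lambda_\pm=E_\pm Z\wedge\nu+S_\nu Z\wedge n$. If $\nu$ is extended to be parallel in the normal bundle along $Z$, then $\Lambda_\pm=-D_Z^\pm(\nu\wedge n)$. So (2.5) and (2.6) give $K\Lambda_+=-\Lambda_-K$. Together with (2.7), this shows that the difference vanishes. Thus $\eta_z$ is a tangent vector.

Under a variation $\chi$, the operator $D^z_x$ changes by $\chi\wedge n'+(a\nabla_x\chi+b\nabla_t\chi)\wedge n$. By (5.8) and (2.6),

$$
\langle\Phi,\delta D_x^z\rangle=a\,\partial_x(\chi\cdot\Phi n)+b\,j_t(\Phi n,\chi),
$$

$$
\langle\Phi,K^{-1}\nabla_\chi K\rangle=a\,\chi\cdot(\Phi-\Phi')n+b\,\eta_z\cdot F\chi .
$$

Therefore

$$
\tfrac12\delta\tau=\int_0^L\!\big(\langle\Phi,\delta D^z_x\rangle-\langle\Phi',\delta D_x^{1/z}\rangle\big)dx-\big[\langle\Phi,K^{-1}\nabla_\chi K\rangle\big]_0^L=b\,\omega(\eta_z,\chi).
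$$

The bracket is thus proportional to $\omega(\eta_z,\eta_\zeta)$.

**Reduction to the ends.** For $\Phi$ and $\Psi$ parallel at $z$ and $\zeta$, define

$$
\beta=\frac{2z\zeta\,\langle P\Phi P,P\Psi P\rangle+(\zeta^2+z^2)\,\Phi n\cdot\Psi n}{\zeta^2-z^2}.
$$

Substituting (5.8) gives $j_\pm(\Phi n,\Psi n)=\pm\partial_\pm\beta$, that is, $j_t=\partial_x\beta$ and $j_x=\partial_t\beta$. Sum $\beta$ over the four pairs formed from $\Phi,\Phi'$ and $\Psi,\Psi'$, each with its own spectral parameters, and put

$$
\mathcal B(\Phi,\Psi)=\sum\beta-\eta_z\cdot F\eta_\zeta .
$$

Then $\omega(\eta_z,\eta_\zeta)=[\mathcal B]_0^L$. At each point of $\Sigma$, $\mathcal B$ is a bilinear form on $so(N)$ that is rational in $z$ and $\zeta$.

**Vanishing of $\mathcal B$.** Our proof of (5.6) applies to any parallel $\Phi$ with $\Phi'=K\Phi K^{-1}$. So (5.7) shows that $\mathcal B$ is invariant under transport along every boundary trajectory. It follows that

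$$
\mathcal B([\mathcal O(z),\Phi],\Psi)+\mathcal B(\Phi,[\mathcal O(\zeta),\Psi])=0
$$

whenever $\mathcal O$ is $b\,\nu\wedge n$, a curvature $\Omega_+(X,Z)$, or a $D^+$-derivative of one of these.

Suppose $\mathcal B\neq0$ at some fixed generic $z$, and let $\mathcal B_\infty$ be its leading coefficient as $\zeta\to\infty$. Each $\mathcal O(\zeta)$ has positive degree. Hence $\mathcal B_\infty(\Phi,[\mathcal O_\infty,\Psi])=0$, where $\mathcal O_\infty$ runs over

$$
\nu\wedge n,\qquad (1+F)X\wedge(1+F)Z,
$$

and their commutators with $(1+F)Z'\wedge n$.

These elements generate $so(N)$. In positive codimension they include $\nu\wedge n$ and $X\wedge\nu$, whose commutators give $X\wedge n$. In codimension zero they include all $X\wedge Z$ and $X\wedge n$. Since $[so(N),so(N)]=so(N)$, we get $\mathcal B_\infty=0$, a contradiction. Hence $\mathcal B=0$, and the transfer matrices commute.

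### 5.5 Flows and the Quantum Reflection Matrix

We use the standard one-loop equations [18], with the flow time increasing towards the infrared. The metric changes at the rate $-{\rm Ric}$. A space-filling gauge field $A_i$ changes at the rate $(G^{-1})^{jk}\nabla_jF_{ki}$. A submanifold without flux moves by its mean curvature.

For (2.1), $r^2$ decreases at the rate $N-2$. By (4.8) the same factor appears in the gauge field equation, so

$$
\frac{d(r^2A)}{d(r^2)}=-w\cdot dn. \tag{5.9}
$$

For (4.2) we have $w=Mn/s$, so $w\cdot dn=-\rho^2d\varphi/\sqrt{\gamma^2+\rho^2}$. Setting $\Gamma=r^2\gamma$, we also have

$$
r^2A=\big(\sqrt{\Gamma^2+r^4\rho^2}-\Gamma\big)d\varphi .
$$

Differentiating at fixed $\Gamma$ gives exactly (5.9). *The family (1.1) is therefore closed under the one-loop flow, with $r^2\gamma$ invariant.* The flow increases $\gamma$, which moves the boundary condition towards Neumann.

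The other one-parameter families behave similarly. In class II, (5.9) gives $d(r^2f)/d(r^2)=2f/(1+f^2)$, so $r^2(1-f^2)/f$ is invariant. For a hypersphere without flux, $dh/d(r^2)=-h/r^2$, so $r^2h$ is invariant.

We now compare with the nondiagonal quantum reflection matrix of [4]. Up to a scalar, it is the identity on $N-2$ flavors. On the other two its eigenvalues are

$$
\frac{c_\pm-\theta}{c_\pm+\theta},\qquad c_\pm=-\frac{i\pi}2\,\frac{N-4}{N-2}\pm\xi ,
$$

where $\theta$ is the rapidity and $\xi$ is a free parameter. At $\rho=0$, our matrix (5.5) is the identity on the same $N-2$ flavors, and its other eigenvalues are

$$
\frac{\gamma\pm ia/b}{\gamma\mp ia/b}.
$$

Set $\theta=\mu\,a/b$ and $\xi=i\mu\gamma$, and let $\mu\to\infty$. The two matrices then coincide.

Since $\xi$ must be independent of the renormalization scale, this suggests that (1.1) is the Lagrangian behind that reflection matrix, with $\xi\propto i\,r^2\gamma$ at weak coupling. This last identification is a conjecture, as we have not proved quantum integrability.

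## 6 Conclusions

We have found all boundary conditions of the form (2.2) that admit a local reflection matrix for the standard Lax connection, and shown that their transfer matrices commute. No nonconstant boundary potential is allowed, and a sphere of non-maximal radius and positive dimension is allowed precisely in codimension one.

The list also explains the mismatch noted in [4]. For $N\ge5$, the nonzero space-filling fluxes form one-parameter families with symmetries $SO(2)\times O(N-2)$ and, for even $N$, $U(N/2)$. For $N=4$ they form a two-parameter family. These are the symmetries and parameter counts of the nondiagonal solutions of the bYBe in [4, 5]. The selection among block structures thus takes place in the classical theory, and outside the $U(N/2)$ case it requires the nonlinear flux (4.1).

The main open problem is to establish the quantum integrability of (1.1), and to fix the relation between $\xi$ and $\gamma$ beyond one loop. It would also be useful to find the quantum amplitudes for hyperspheres and for the fluxes (3.3). Boundaries with their own degrees of freedom lie outside our classification and remain to be studied.
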